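\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\That}{\widehat T}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\clip}[1]{\left[#1\right]_{\pm1}}

\title{The Optimal Error of Noninteractive Triangle Counting\\ with Local Edge Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
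\maketitle

\begin{abstract}
We study triangle counting in the noninteractive local model of edge differential privacy, in which every node of an $n$-node graph sends one randomized message about its adjacency list. Eden, Liu, Raskhodnikova and Smith proved that additive error $\Omega(n^2)$ is necessary when the privacy parameter $\eps$ is a small constant. They also showed that Randomized Response has error $O(n^2/\eps+n^{3/2}/\eps^3)$.

We determine the optimal error, up to a constant factor, as a function of both $n$ and $\eps$. For all $\eps\le1$ it is
\[
\Theta\Big(\min\Big\{n^3,\ \frac{n^2}{\eps}+\frac{n^{3/2}}{\eps^2}\Big\}\Big).
\]
For larger $\eps$ it is $\Theta(n^2e^{-\eps/2})$, until it drops to zero at $\eps=2\ln n\pm O(1)$. In particular, Randomized Response is optimal for $\eps\ge n^{-1/4}$, but not for much smaller $\eps$.

The proof consists of two lower bounds and a new algorithm that uses public randomness. The first lower bound also covers approximate privacy and graphs of maximum degree $d$, where it gives $\Omega(\sqrt n\,d^{3/2}/\eps)$.
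\end{abstract}

\section{Introduction}

The number of triangles is one of the most widely used statistics of a network. When the edges represent sensitive relationships, it should be released with differential privacy~\cite{DMNS06}. The \emph{local model}~\cite{KLNRS11} provides this guarantee without a trusted curator: each node knows its own neighbors and randomizes everything it sends. An algorithm is \emph{locally edge differentially private} (LEDP) if adding or removing one edge has little effect on the distribution of all the messages. It is \emph{noninteractive} if all nodes speak once and at the same time.

The standard noninteractive algorithm applies Randomized Response~\cite{War65} to every potential edge and computes an unbiased estimate from the noisy graph~\cite{IMC21,IMC22b}. Eden, Liu, Raskhodnikova and Smith~\cite{ELRS25} showed that its error is $O(n^2/\eps+n^{3/2}/\eps^3)$ for $\eps\le1$. Their main theorem is a lower bound of $\Omega(n^2)$ for noninteractive $(\eps,\delta)$-LEDP algorithms with $\eps<1/20$, $\delta<1/100$ and failure probability at most $1/(3^6\cdot2^7)$. This settles the exponent of $n$ for small constant $\eps$. However, the bound does not grow as $\eps$ decreases, and it does not apply to larger $\eps$. To our knowledge, neither the upper nor the lower bound has been improved since; see~\cite{RSWZ26,CP26} for recent accounts.

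In this work, we find the optimal error for strong and weak privacy alike.

\subsection{Results}

Let $\alpha^*(n,\eps)$ be the infimum of all $\alpha$ for which some noninteractive $\eps$-LEDP algorithm, on every $n$-node graph, estimates the number of triangles within $\pm\alpha$ with probability at least $2/3$. The algorithm may use public coins to choose the randomizers. Throughout, $n$ is sufficiently large and all hidden constants are absolute.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $c>0$ such that for every $\eps>0$ with $e^\eps\le cn^2$,
\[
\alpha^*(n,\eps)=\Theta\Big(\min\Big\{n^3,\ \frac{n^2}{\sinh(\eps/2)}+\frac{n^{3/2}}{\sinh^2(\eps/2)}\Big\}\Big).
\]
If $e^\eps\ge2n^2$, then $\alpha^*(n,\eps)=0$. For $\eps\le1$, the same $\Theta(\cdot)$ bound holds for $(\eps,\delta)$-LEDP algorithms with $\delta\le c/n^2$.
\end{theorem}

Table~\ref{tab:results} compares the theorem with earlier bounds. We obtain it from the three results below.

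\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c||c|}
\hline
Range of $\eps$ & Previous lower bound & Previous upper bound & Our result\\
\hline\hline
$[1,\ 2\ln n-O(1)]$ & $\Omega(n^{3/2})$ (constant $\eps$) & $O(n^2e^{-\eps/2})$ & $\Theta(n^2e^{-\eps/2})$\\ \hline
$[n^{-1/2},\ 1]$ & $\Omega(n^2)$ ($\eps<1/20$) & $O(n^2/\eps+n^{3/2}/\eps^3)$ & $\Theta(n^2/\eps)$\\ \hline
$[n^{-3/4},\ n^{-1/2}]$ & $\Omega(n^{3/2}/\eps)$ & $O(n^3)$ & $\Theta(n^{3/2}/\eps^2)$\\ \hline
$(0,\ n^{-3/4}]$ & $\Omega(\min\{n^3,n^{3/2}/\eps\})$ & $O(n^3)$ & $\Theta(n^3)$\\ \hline
\end{tabular}
\caption{Additive error of noninteractive triangle counting. The first previous lower bound is from~\cite{IMC21}, and the others are from~\cite{ELRS25}. The previous upper bounds are trivial or come from Randomized Response.}
\label{tab:results}
\end{table}

\subsubsection{Lower Bound for All Privacy Parameters}

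Our first bound depends on $(\eps,\delta)$ through the single quantity
\begin{equation}\label{eq:rho}
\rho=\frac{\cosh^2(\eps/2)}{(1-\delta)^2}-1 .
\end{equation}
If $\delta=0$, then $\rho=\sinh^2(\eps/2)$. If $\eps\le1$ and $\delta\le1/2$, then $\rho=\Theta(\eps^2+\delta)$.

\begin{theorem}[General Lower Bound]\label{thm:lb1}
There is a constant $c>0$ such that the following holds for all $3\le d\le n$. Suppose that $\rho\le cn$, or that $\delta=0$ and $\rho\le cnd$. If a noninteractive $(\eps,\delta)$-LEDP algorithm estimates the number of triangles within $\pm\alpha$, with probability at least $2/3$, on every $n$-node graph of maximum degree at most $d$, then
\[
\alpha=\Omega\Big(\min\Big\{nd^2,\ \frac{\sqrt n\,d^{3/2}}{\sqrt\rho}\Big\}\Big).
\]
\end{theorem}

For $d=n$, this extends the main theorem of~\cite{ELRS25} to every constant $\eps$, every constant $\delta<1$ and success probability $2/3$. For small $\eps$ and $\delta$, it gains a factor of $1/\sqrt{\eps^2+\delta}$.

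For general $d$, it improves the $\Omega(\sqrt n\,d)$ bound of~\cite{IMC21}. Graphs of maximum degree $d$ have $C_4=O(nd^3)$ four-cycles. Thus, the first term of the $O(\sqrt{C_4}/\eps+n^{3/2}/\eps^3)$ guarantee for Randomized Response~\cite{ELRS25} cannot be improved.

\subsubsection{An Algorithm That Beats Randomized Response}

The second term of that guarantee can be improved.

\begin{theorem}[Upper Bound]\label{thm:ub}
For every $\eps\in(0,1]$, there is a noninteractive $\eps$-LEDP algorithm that returns an unbiased estimate of the number of triangles with variance $O(n^4/\eps^2+n^3/\eps^4)$.
\end{theorem}

Randomized Response has variance $\Omega(n^3/\eps^6)$~\cite{ELRS25}, which is asymptotically larger whenever $\eps=o(n^{-1/4})$. At $\eps=n^{-1/2}$, for example, its standard deviation is of order $n^3$, whereas ours is $O(n^{5/2})$.

\subsubsection{Lower Bound for Strong Privacy}

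Finally, the new second term is necessary.

\begin{theorem}[Lower Bound for Strong Privacy]\label{thm:lb2}
There is a constant $c>0$ such that the following holds for all $\eps\in(0,1]$ and $\delta\le c/n^2$. If a noninteractive $(\eps,\delta)$-LEDP algorithm estimates the number of triangles within $\pm\alpha$, with probability at least $2/3$, on every $n$-node graph, then $\alpha=\Omega(\min\{n^3,n^{3/2}/\eps^2\})$.
\end{theorem}

Our lower bounds allow public coins, and our algorithm uses them. If public coins are forbidden, Randomized Response still matches our lower bounds for $\eps\ge n^{-1/4}$, but we do not know the optimal error for smaller $\eps$. We also do not determine the dependence on $\delta$ in all regimes.

\subsection{Technical Overview}

\paragraph{The general lower bound.}
We use the tripartite graphs of~\cite{ELRS25}, in which hidden signs $w_i$ decide which secret edges close triangles. In place of their reconstruction attack, we tilt each secret edge $ij$ in the direction $w_iw_j$ and differentiate with respect to the tilt, as in the van Trees inequality~\cite{GL95}.

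The obstacle is that both endpoints see the edge, so the messages are dependent. For each edge, we introduce a likelihood ratio that makes both endpoints forget it. The ratios of disjoint edges are independent once the graph is fixed. Edges that share a node also contribute nothing to the variance, because that node does not know the signs of its neighbors.

\paragraph{The algorithm.}
Let $A$ be the adjacency matrix, with rows $a_i$. The number of triangles is $\frac16\sum_i\langle a_i,(A^2)_i\rangle$. Node $i$ spends its budget on a few public random projections of $a_i$, in the spirit of~\cite{AMS99}. Simultaneously, all nodes help estimate the same projections of $(A^2)_i=\sum_ja_{ji}a_j$. Each row gets its own projections, so the sampling errors of different rows average out.

Each node has to release bilinear forms in its own row. These typically have low sensitivity, but not in the worst case. We replace each form by the value of a regularized zero-sum game, which always has low sensitivity. By symmetry, the replacement multiplies the expectation by a known constant, so we incur no bias and no logarithmic loss.

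\paragraph{The lower bound for strong privacy.}
We hide one sign $s$ in a two-community random graph, whose edges have bias $s\theta u_iu_j$. The sign shifts the number of triangles by about $\theta^3n^3$. We reduce each message to two bits, one even and one odd in the sender's row. The even bits can reveal a lot about $u$, but their law does not depend on $s$. The odd bit of node $v$ is useful only if the other messages help predict $u_v$. A strong data processing argument shows that they help very little.

\subsection{Additional Related Work}

Suppakitpaisarn et al.~\cite{SPHH25} extended the lower bound of~\cite{ELRS25} to cliques, for constant $\eps$. For interactive algorithms, \cite{ELRS25} proved a lower bound of $\Omega(n^{3/2}/\eps)$. Chen and Peng~\cite{CP26} recently achieved error $O(n^{3/2}/\eps^3)$ in two rounds. For constant $\eps$ and maximum degree $d$, they achieved $\widetilde O(\sqrt n\,d)$ in three rounds, using sketches of adjacency rows. Together with Theorem~\ref{thm:lb1}, this shows that interaction saves a factor of $\widetilde\Omega(\sqrt d)$. Combining two true edges with a noisy third edge goes back to the two-round algorithms of Imola et al.~\cite{IMC21,IMC22a}. Interactive algorithms for graphs of low degeneracy appear in~\cite{HSS25,MPSL25}.

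Several of our tools have earlier sources. Contraction and Fisher information arguments are standard for local privacy when the parties hold independent data~\cite{DJW13,ACT20,BCO20}. Strong data processing inequalities~\cite{Rag16} were used for distributed correlation testing in~\cite{HLPS19}. Bassily and Smith~\cite{BS15} reduced local randomizers to one bit using public coins. McGregor et al.~\cite{MMP10} observed that the posterior of a private mechanism is a Santha--Vazirani source. Lipschitz surrogates for graph statistics were introduced in~\cite{BBDS13,KNRS13}, and ours is built from the proximal map of a saddle function~\cite{Roc76}.

\subsection{Organization}

Section~\ref{sec:background} defines the model. Theorems~\ref{thm:lb1}, \ref{thm:ub} and~\ref{thm:lb2} are proved in Sections~\ref{sec:lb1}, \ref{sec:ub} and~\ref{sec:lb2}, respectively. They are combined into Theorem~\ref{thm:main} in Section~\ref{sec:together}. Appendix~\ref{sec:tools} collects privacy tools and standard inequalities.

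\section{Background on Differential Privacy}\label{sec:background}

\begin{definition}[Differential Privacy~\cite{DMNS06}]
Let $\eps>0$ and $\delta\in[0,1)$. Distributions $P$ and $Q$ are \emph{$(\eps,\delta)$-close} if $P(S)\le e^\eps Q(S)+\delta$ and $Q(S)\le e^\eps P(S)+\delta$ for all events $S$. An algorithm is \emph{$(\eps,\delta)$-DP} if its output distributions on any two neighboring inputs are $(\eps,\delta)$-close. Graphs are neighbors if they differ in one edge, and vectors are neighbors if they differ in one entry.
\end{definition}

We write $T$ for the number of triangles of the input graph, $\cU$ for the uniform distribution on a Boolean cube, and $\clip{x}$ for the point of $[-1,1]$ closest to $x$. A \emph{bit with mean $\mu$} is a $\pm1$ random variable with expectation $\mu$. The Bhattacharyya coefficient is $\BC(P,Q)=\sum_m\sqrt{P(m)Q(m)}$. Logarithms are natural.

\subsection{The Local Model}

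\begin{definition}[Noninteractive LEDP]
A \emph{noninteractive algorithm} tosses public coins, independent of the input, that select a randomizer for each node and a postprocessing procedure. Node $v$ runs its randomizer on its row of the adjacency matrix, with private coins, and releases the result $M_v$. The postprocessing procedure maps the \emph{transcript} $M=(M_1,\dots,M_n)$ to an estimate $\That$. The algorithm is \emph{$(\eps,\delta)$-LEDP} if, for every outcome of the public coins, $M$ is an $(\eps,\delta)$-DP function of the graph. If $\delta=0$, it is \emph{$\eps$-LEDP}.
\end{definition}

This is the noninteractive model of~\cite{ELRS25}, with the random choice of randomizers made explicit. Each individual randomizer is $(\eps,\delta)$-DP, and the messages are independent once the graph and the public coins are fixed.

Both lower bounds are proved for random input graphs. By averaging, we may therefore fix the public coins and assume that $\That$ is a deterministic function of $M$. We write sums over messages; for continuous messages, these should be read as integrals of densities.

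\section{The General Lower Bound}\label{sec:lb1}

In this section, we prove Theorem~\ref{thm:lb1}. We describe the hard distribution, define the likelihood ratios, and then differentiate.

\subsection{The Hard Distribution}

Let $N=\lfloor d/3\rfloor$. The graph consists of $\lfloor n/(3N)\rfloor$ disjoint gadgets and some isolated nodes. Each gadget has three parts $U_1,U_2,W$ of size $N$. The pairs in $U_1\times U_2$ are called \emph{secret}. Their total number $K$, over all gadgets, is $\Theta(nd)$ and is at least $nN/6$.

Fix $\theta\in[-\frac12,\frac12]$. Every node $i\in U_1\cup U_2$ gets an independent uniform sign $w_i$. It is joined to all of $W$ if $w_i=1$, and to none of $W$ otherwise. Given $w$, each secret pair $e=ij$ gets an independent bit $X_e$ with mean $\theta w_iw_j$, and it is an edge if $X_e=1$. The maximum degree is at most $2N\le d$.

Call a secret pair $ij$ \emph{active} if $w_i=w_j=1$. Then $T$ equals $N$ times the number of active pairs that are edges. The derivative in $\theta$ of the log-probability of $X_e$ is
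\[
\sigma_e=\frac{w_iw_jX_e}{1+\theta w_iw_jX_e},\qquad\text{and}\qquad|\sigma_e|\le2 .
\]

\subsection{Making Both Endpoints Forget an Edge}

Fix a graph, a secret pair $e$, and an endpoint $i$ of $e$. Let $p_i$ be the law of $M_i$, and let $p_i'$ be its law after $X_e$ is flipped. Define the distribution
\[
\tilde p_{i,e}=\frac{p_i+p_i'}2\quad\text{if }\delta=0,
\qquad\qquad
\tilde p_{i,e}=\frac{\sqrt{p_ip_i'}}{\BC(p_i,p_i')}\quad\text{if }\delta>0 .
\]
In both cases, $\tilde p_{i,e}$ vanishes wherever $p_i$ does. It depends only on the row of $i$, and it does not depend on $X_e$. For $e=ij$, put
\[
r_{i,e}=\frac{\tilde p_{i,e}(M_i)}{p_i(M_i)}\qquad\text{and}\qquad r_e=r_{i,e}\,r_{j,e}.
\]
Given the graph, $r_{i,e}$ and $r_{j,e}$ are independent and have mean $1$.

\begin{claim}\label{clm:second}
For every graph, $\E[r_e^2]\le1+4\rho$.
\end{claim}
\begin{proof}
The laws of the transcript before and after the flip differ only in the factors of $i$ and $j$. If $\delta>0$, then $\E[r_{i,e}^2]\le\BC(p_i,p_i')^{-2}$. Since $\BC$ is multiplicative, Lemma~\ref{lem:bc} gives $\E[r_e^2]\le1+\rho$.

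If $\delta=0$, let $\ell_i=p_i'(M_i)/p_i(M_i)$. Then $\E[r_{i,e}^2]=(3+\E[\ell_i^2])/4\le\E[\ell_i^2]$, so $\E[r_e^2]\le\E[\ell^2]$ for $\ell=\ell_i\ell_j$. The variable $\ell$ has mean $1$ and lies in $[e^{-\eps},e^\eps]$. From $\E[(e^\eps-\ell)(\ell-e^{-\eps})]\ge0$ we get $\E[\ell^2]\le e^\eps+e^{-\eps}-1=1+4\rho$.
\end{proof}

The next lemma is where noninteractivity is crucial.

\begin{lemma}\label{lem:V}
Let $V=\sum_e\sigma_e(1-r_e)$, summed over secret pairs. For every $\theta$, we have $\E_\theta[V^2]\le16K\rho$.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:second}, each term of $V$ has second moment at most $16\rho$. It suffices to show that distinct terms are orthogonal. If $e$ and $e'$ are disjoint, then given $(w,X)$, the variables $r_e$ and $r_{e'}$ are independent with mean $1$, and we are done.

Now let $e=ij$ and $e'=ij'$, where $i$ lies in either part. Averaging over $M_j$ and $M_{j'}$ shows that the expected product of the two terms equals
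\[
\E_\theta\big[\sigma_e\sigma_{e'}(1-r_{i,e})(1-r_{i,e'})\big].
\]
Condition on $w_i$, on the bits $X_{ik}$ of all secret pairs containing $i$, and on $M_i$. This determines $r_{i,e}$ and $r_{i,e'}$. The law of $M_i$ depends only on the row of $i$. Hence $w_j$ and $w_{j'}$ are conditionally independent, and $w_j=x$ with probability $(1+\theta w_ixX_e)/2$. The conditional mean of $\sigma_e$ is therefore $\sum_{x=\pm1}w_ixX_e/2=0$, and the expectation vanishes.
\end{proof}

\begin{claim}\label{clm:rbar}
Let $\bar r=\frac1K\sum_{e\text{ active}}r_e$. Under the hypotheses of Theorem~\ref{thm:lb1}, $\Pr_\theta[\bar r\ge1/32]\ge5/6$ for every $\theta$.
\end{claim}
\begin{proof}
Each secret pair intersects at most $2N$ secret pairs, and $2N/K\le12/n$.

If $\delta=0$, then $r_e\ge1/4$ always. The fraction of active pairs has mean $1/4$ and variance at most $12/n$. By Chebyshev's inequality, it is at least $1/8$ with probability at least $5/6$.

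If $\delta>0$, then $\rho\le cn$. The variables $\one[e\text{ active}]\,r_e$ have mean $1/4$ and second moment at most $1+4\rho$, and they are uncorrelated for disjoint pairs. So $\bar r$ has mean $1/4$ and variance at most $12(1+4\rho)/n$. Chebyshev's inequality applies again if $c$ is small.
\end{proof}

\subsection{Differentiating the Error}

\begin{proof}[Proof of Theorem~\ref{thm:lb1}]
Let $S$ be the event that $|T-\That|\le\alpha$. Fix the coins so that $\int_{-1/2}^{1/2}\Pr_\theta[S]\,d\theta\ge2/3$. Put $a=\alpha/N+1$, and let $H$ be $(T-\That)/N$ clipped to $[-a,a]$. This is a function of $(w,X,M)$. Only the law of $X$ given $w$ depends on $\theta$, so
\begin{equation}\label{eq:derivative}
\frac{d}{d\theta}\E_\theta[H]=\sum_e\E_\theta[\sigma_eH]=\E_\theta[VH]+\sum_e\E_\theta[\sigma_er_eH].
\end{equation}

Fix $e=ij$. Let $H^\pm$ be the value of $H$ when $X_e$ is set to $\pm1$ and everything else, including $M$, is kept fixed. Multiplying by $r_e$ replaces the laws of $M_i$ and $M_j$ by $\tilde p_{i,e}$ and $\tilde p_{j,e}$. After this change, the law of $M$ given $(w,X)$ does not depend on $X_e$. Moreover, $\Pr[X_e=x\mid w]$ times the value of $\sigma_e$ at $X_e=x$ equals $w_iw_jx/2$. Therefore,
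\[
\E_\theta[\sigma_er_eH]=\tfrac12\,\E_\theta\big[r_e\,w_iw_j\,(H^+-H^-)\big].
\]

If $e$ is not active, then $H^+=H^-$. If $e$ is active, then $w_iw_j=1$, and adding $e$ increases $T/N$ by $1$. In this case $H^+\ge H^-$ always, and $H^+-H^-=1$ on $S$. By Claim~\ref{clm:rbar}, the last sum in~\eqref{eq:derivative} is at least
\[
\frac K2\,\E_\theta[\bar r\,\one_S]\ \ge\ \frac K{64}\Big(\Pr\nolimits_\theta[S]-\frac16\Big).
\]

By Lemma~\ref{lem:V}, $|\E_\theta[VH]|\le4a\sqrt{K\rho}$. Integrating~\eqref{eq:derivative} over $\theta$ now gives $2a\ge K/128-4a\sqrt{K\rho}$. That is,
\[
\frac\alpha N+1\ \ge\ \frac{K}{128\,(2+4\sqrt{K\rho})}.
\]
In both cases of the theorem, $\rho=O(cK)$. So the right side is at least $2$ when $c$ is small and $n$ is large. We conclude that $\alpha=\Omega(N\min\{K,\sqrt{K/\rho}\})$, which is the claimed bound.
\end{proof}

\section{Noninteractive Triangle Counting via Row Sketches}\label{sec:ub}

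In this section, we prove Theorem~\ref{thm:ub}. Let $b=\min\{n,\lceil\eps^{-2}\rceil\}$. By adding isolated nodes, which at most doubles $n$, we may assume that $n=mb$ for an integer $m$. Partition the nodes into blocks $B_1,\dots,B_m$ of size $b$.

\subsection{A Bilinear Form with Low Sensitivity}

Let $I=[-1,1]$ and $\Lambda=10\sqrt b$. For $h\in I^{b\times b}$ and $\zeta,\eta\in I^b$, our substitute for $\zeta^Th\eta$ is
\[
g(h,\zeta,\eta)=\min_{u\in I^b}\max_{v\in I^b}\Big\{u^Thv+\frac\Lambda2\|u-\zeta\|^2-\frac\Lambda2\|v-\eta\|^2\Big\}.
\]
The objective is strongly convex in $u$ and strongly concave in $v$. So it has a unique saddle point, which we denote by $(u,v)$.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item[(a)] Negating one entry of $\zeta$ or of $\eta$ changes $g$ by at most $2\Lambda$.
\item[(b)] The function $g$ is continuously differentiable, with $\nabla_hg=uv^T$ and $\nabla_\zeta g=\Lambda(\zeta-u)$. Both gradients have Euclidean norm $O(b)$.
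\item[(c)] For fixed $h$, the saddle point is a $1$-Lipschitz function of $(\zeta,\eta)$. Moreover,
\[
\|u-\zeta\|^2+\|v-\eta\|^2\le(\|h\eta\|^2+\|h^T\zeta\|^2)/\Lambda^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The negation in (a) changes the objective by at most $2\Lambda$ at every point. Part (b) is the envelope theorem, which applies because the saddle point is unique and hence continuous in the parameters.

For (c), write $z=(u,v)$ and $z_0=(\zeta,\eta)$. Let $J$ be the skew-symmetric map $(u,v)\mapsto(hv,-h^Tu)$. The optimality conditions say that
\[
\langle Jz+\Lambda(z-z_0),\,z'-z\rangle\ge0\qquad\text{for all }z'\in I^{2b}.
\]
Let $\tilde z$ be the saddle point for another input $\tilde z_0$. Adding the two conditions, each tested at the other saddle point, gives $\|z-\tilde z\|^2\le\langle z_0-\tilde z_0,z-\tilde z\rangle$. This proves the Lipschitz bound. Taking $z'=z_0$ gives $\Lambda\|z-z_0\|^2\le\langle Jz,z_0-z\rangle=\langle Jz_0,z_0-z\rangle$, so $\|z-z_0\|\le\|Jz_0\|/\Lambda$.
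\end{proof}

For the rest of this subsection, $h\in I^{b\times b}$ and $\xi\in I^b$ are uniform and independent, and $\circ$ denotes the entrywise product. Define two numbers that depend only on $b$:
\[
\bar g=\E[g(h,\xi,\one)],\qquad\nu=\E[\xi_1h_{11}\,g(h,\xi,\one)].
\]

\begin{claim}\label{clm:nu}
$\nu\ge1/16$.
\end{claim}
\begin{proof}
Integrating by parts in $h_{11}$ and using Lemma~\ref{lem:g}(b), we get $\nu=\E\big[\xi_1\frac{1-h_{11}^2}2u_1v_1\big]$. If $u_1v_1$ is replaced by $\xi_1$, this expectation becomes $1/9$. The replacement changes it by at most $\frac12\E[|u_1-\xi_1|+|v_1-1|]$.

By permutation symmetry and Lemma~\ref{lem:g}(c),
\[
\E[(u_1-\xi_1)^2+(v_1-1)^2]\le\frac{b^2/3+b^2/9}{b\Lambda^2}=\frac1{225}.
\]
Hence $\nu\ge1/9-\sqrt2/30\ge1/16$.
\end{proof}

The next lemma analyzes the contribution of one node to one pair of blocks. We write $\Lap(t)$ for Laplace noise of scale $t$.

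\begin{lemma}\label{lem:block}
Fix $C\in\{0,1\}^{b\times b}$ and $x,x'\in\{\pm1\}^b$. With independent noise variables, let
\[
y_i=\sum_kC_{ik}h_{ik}+\Lap(4/\eps),\qquad z=g(h,\xi\circ x,x')-\bar g+\Lap(16\Lambda/\eps),\qquad W=z\,\langle\xi,y\rangle .
\]
Then
\[
\E[W]=\nu\,x^TCx',\qquad\E[W^2]=O\big((b^2+b/\eps^2)^2\big),\qquad\Var\big[\E[W\mid h,y]\big]=O(b^3+b^2/\eps^2).
\]
\end{lemma}
\begin{proof}
Let $G=g(h,\xi\circ x,x')-\bar g$. Put $\zeta=\xi\circ x$ and $\tilde h_{ik}=h_{ik}x'_k$. These are again uniform and independent, and $g(h,\zeta,x')=g(\tilde h,\zeta,\one)$. So $\E[G]=0$, and permutation symmetry gives $\E[\xi_ih_{ik}G]=\nu x_ix'_k$. This proves the first statement.

By Lemma~\ref{lem:g}(b) and the Poincar\'e inequality (Theorem~\ref{thm:poincare}), $\E[G^2]=O(b^2)$. Applying the same inequality to $G^2$ gives $\E[G^4]=O(b^4)$. Thus $\E[z^4]=O(b^4+b^2/\eps^4)$. Next, $\langle\xi,y\rangle$ is a sum of $b$ independent centered terms, each with fourth moment $O(b^2+\eps^{-4})$. So its fourth moment is also $O(b^4+b^2/\eps^4)$. The second statement follows from the Cauchy--Schwarz inequality.

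For the third statement, let $q_i=\sum_kC_{ik}h_{ik}$ and $\beta_i=\E_\xi[\xi_iG]$. Both depend only on $h$. Then
\[
\E[W\mid h,y]=\Phi(h)+\sum_i(y_i-q_i)\beta_i,\qquad\text{where }\Phi(h)=\E_\xi[\langle\xi,q\rangle G].
\]
For every $h$, the Bessel and Poincar\'e inequalities give $\sum_i\beta_i^2\le\Var_\xi[G]=O(b^2)$. So the sum over $i$ has second moment $O(b^2/\eps^2)$. It remains to show that $\Var[\Phi]=O(b^3)$. By Lemma~\ref{lem:g}(b),
\[
\nabla\Phi=(C_{ik}\beta_i)_{i,k}+\E_\xi[\langle\xi,q\rangle\,uv^T].
\]

The first matrix has squared Frobenius norm $O(b^3)$. To bound the second, take any matrix $\Gamma$ of Frobenius norm $1$. By Lemma~\ref{lem:g}(c), $u^T\Gamma v$ is a $2\sqrt b$-Lipschitz function of $\xi$, so its variance over $\xi$ is at most $4b$. Since $\langle\xi,q\rangle$ is centered, $\E_\xi[\langle\xi,q\rangle\,u^T\Gamma v]\le2\sqrt b\,\|q\|$. Thus the second matrix has Frobenius norm at most $2\sqrt b\,\|q\|$. Finally, $\E\|q\|^2\le b^2$, so $\E\|\nabla\Phi\|^2=O(b^3)$. One more application of the Poincar\'e inequality completes the proof.
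\end{proof}

\subsection{The Algorithm and Its Analysis}

\begin{algorithm}[ht]
\caption{Triangle Counting via Row Sketches}\label{alg:main}
\textbf{Input:} Graph on $[n]$ with adjacency matrix $A=(a_{jk})$, privacy parameter $\eps\in(0,1]$.\\
\textbf{Output:} Estimate of the number of triangles.
\begin{algorithmic}[1]
\State Draw a public uniform matrix $h\in I^{n\times n}$. Let $h^{st}$ be its $B_s\times B_t$ submatrix.
\For{each node $j$}
\State \textbf{Release} $y_{jt}=\sum_{k\in B_t}a_{jk}h_{jk}+\Lap(4/\eps)$ for each $t\in[m]$.
\State \textbf{Release} a uniform permutation $\pi_j$ of $[m]$ and a uniform vector $\xi_j\in I^n$.
\State Privately draw $x_j,x_j'\in\{\pm1\}^n$: entry $k$ of each is $1$ if $a_{jk}=1$, and a fresh uniform sign otherwise.
\For{each $s\in[m]$, with $t=\pi_j(s)$,}
\State \textbf{Release} $z_{js}=g\big(h^{st},(\xi_j\circ x_j)|_{B_s},x_j'|_{B_t}\big)-\bar g+\Lap(16\Lambda/\eps)$.
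\EndFor
\EndFor
\State \textbf{Return} $\displaystyle\That=\frac m{6\nu}\sum_{j\in[n]}\sum_{s\in[m]}z_{js}\sum_{i\in B_s}\xi_{ji}\,y_{i,\pi_j(s)}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} is noninteractive and $\eps$-LEDP.
\end{lemma}
\begin{proof}
Each message depends only on $h$, the sender's row and the sender's coins. Fix all coins except the Laplace noise, and change one entry in the row of node $j$. Before noise is added, the vector $(y_{jt})_t$ changes by at most $1$ in $\ell_1$ norm.

At most one entry of $x_j$ and one entry of $x_j'$ change. Since $\pi_j$ is a permutation, each of these entries is used in exactly one $z_{js}$. By Lemma~\ref{lem:g}(a), the vector $(z_{js})_s$ changes by at most $4\Lambda$ in $\ell_1$ norm. By Theorem~\ref{thm:laplace}, the message of $j$ is $(\eps/2)$-DP. An edge affects two messages.
\end{proof}

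Let $W_{jst}$ be the value that the term $z_{js}\sum_{i\in B_s}\xi_{ji}y_{it}$ would take if $\pi_j(s)$ were $t$. These variables are independent of the permutations, and
\[
\That=\frac m{6\nu}\sum_jY_j,\qquad\text{where }Y_j=\sum_sW_{j,s,\pi_j(s)}.
\]
Given $x_j$ and $x_j'$, Lemma~\ref{lem:block} applies to $W_{jst}$, with $C$ equal to the $B_s\times B_t$ submatrix of $A$.

\begin{lemma}\label{lem:unbiased}
Algorithm~\ref{alg:main} returns an unbiased estimate of $T$.
\end{lemma}
\begin{proof}
The vectors $x_j$ and $x_j'$ are independent, and both have mean $a_j$. So $\E[W_{jst}]=\nu\sum_{i\in B_s,k\in B_t}a_{ji}a_{ik}a_{jk}$. Since $\pi_j(s)$ is uniform, $\E[\That]=\frac16\sum_{i,j,k}a_{ji}a_{ik}a_{jk}=T$.
\end{proof}

\begin{lemma}\label{lem:variance}
$\Var[\That]=O\big(n^4(b+\eps^{-2})^2/b\big)$.
\end{lemma}
\begin{proof}
Let $\cF$ consist of $h$ and all $y_{it}$, and put $\mu_{jst}=\E[W_{jst}\mid\cF]$. We bound the two terms in the law of total variance, using $1/\nu\le16$ from Claim~\ref{clm:nu}.

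First, $\mu_{jst}$ depends only on $h^{st}$ and $(y_{it})_{i\in B_s}$. So for fixed $j$, these variables are independent over the pairs $(s,t)$. Each is an average, over $x_j$ and $x_j'$, of the conditional expectations in Lemma~\ref{lem:block}, so it has variance $O(b^3+b^2/\eps^2)$. The same bound follows for $\E[Y_j\mid\cF]=\frac1m\sum_{s,t}\mu_{jst}$. By the triangle inequality over $j$,
\[
\Var\big[\E[\That\mid\cF]\big]=O\big(m^2n^2(b^3+b^2/\eps^2)\big)=O\big(n^4(b+\eps^{-2})\big).
\]

Second, the $Y_j$ are independent given $\cF$. Given also $\pi_j$, the $m$ terms of $Y_j$ use disjoint sets of private coins, so they are independent too. Using Theorem~\ref{thm:hoeffding} for the variance over $\pi_j$, we get
\[
\Var[Y_j\mid\cF]\le\frac1m\sum_{s,t}\E[W_{jst}^2\mid\cF]+\frac2m\sum_{s,t}\mu_{jst}^2\le\frac3m\sum_{s,t}\E[W_{jst}^2\mid\cF].
\]
By Lemma~\ref{lem:block}, $\E\big[\Var[\That\mid\cF]\big]=O\big(m^3n(b^2+b/\eps^2)^2\big)=O\big(n^4(b+\eps^{-2})^2/b\big)$.
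\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Combine Lemmas~\ref{lem:privacy}, \ref{lem:unbiased} and~\ref{lem:variance}. Since $b\le2/\eps^2$, the variance is $O(n^4/(b\eps^4))$. By the choice of $b$, this is $O(n^4/\eps^2+n^3/\eps^4)$.
\end{proof}

\section{The Lower Bound for Strong Privacy}\label{sec:lb2}

In this section, we prove Theorem~\ref{thm:lb2}. Put $\kappa=n\eps^2$, and let $\kappa_0,\theta_0\in(0,1/7]$ be small constants, to be chosen at the end.

If $\kappa\ge\kappa_0$, then $n^{3/2}/\eps^2\le n^2/(\eps\sqrt{\kappa_0})$, and the theorem follows from Theorem~\ref{thm:lb1} with $d=n$. If $\eps<n^{-3/4}$, we may increase $\eps$ to $n^{-3/4}$. We therefore assume that $n^{-1/2}\le\kappa\le\kappa_0$. Then $\delta\le\eps^2$ and $\rho=O(\eps^2)$. Set $\theta=\theta_0(n\kappa^2)^{-1/6}$, so that
\begin{equation}\label{eq:params}
\theta\le\theta_0,\qquad n\kappa^2\theta^6=\theta_0^6,\qquad\kappa\theta^2\le n^{-1/3},\qquad\theta^3n^3=\theta_0^3\,n^{3/2}/\eps^2 .
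\end{equation}

For $s\in\{\pm1\}$, define a random graph as follows. Draw $u\in\{\pm1\}^n$ uniformly. Given $u$, each pair $ij$ gets an independent bit $X_{ij}$ with mean $s\theta u_iu_j$, and it is an edge if $X_{ij}=1$.

\begin{claim}\label{clm:gap}
$\E[T]=\frac18\binom n3(1+s\theta^3)$ and $\Var[T]\le n^4$.
\end{claim}
\begin{proof}
The indicator of the triangle $ijk$ is $\frac18(1+X_{ij})(1+X_{jk})(1+X_{ik})$. Products of one or two of these bits have mean $0$, and the product of all three has mean $s\theta^3$. If two triples share at most one node, then the products $u_iu_j$ within one triple are independent of those within the other, so the two indicators are independent. There are at most $n^4$ other ordered pairs of triples.
\end{proof}

We show that the transcript reveals little about $s$. In the rest of this section, ``distance'' means total variation distance. The constants hidden in $O(\cdot)$ do not depend on $\kappa_0$ or $\theta_0$.

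\subsection{Decoupling the Messages}

\begin{lemma}\label{lem:decouple}
For all $s$ and $u$, the conditional law of $M$ is within distance $O(\kappa)$ of the product of its marginals.
\end{lemma}
\begin{proof}
Condition on $s$ and $u$ throughout. The KL divergence from the product of the marginals equals $\sum_vI(M_v;M_{<v})$. Fix $v$. The bits of the pairs that avoid $v$ are independent of $M_v$, so conditioning on them can only increase $I(M_v;M_{<v})$. Once they are fixed, each $M_j$ with $j<v$ is an $(\eps,\delta)$-DP function of the single bit $X_{vj}$. Writing $X_{v*}$ for the row of $v$, Lemma~\ref{lem:sdpi} gives
\[
I(M_v;M_{<v})\le4\rho\,I(M_v;X_{v*})\le8n\rho^2 .
\]
The divergence is thus at most $8n^2\rho^2=O(\kappa^2)$. Now apply Pinsker's inequality.
\end{proof}

From now on, we work with messages that are independent given $s$ and $u$.

\subsection{Reduction to Even and Odd Bits}

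Every function $f$ on a Boolean cube has a Fourier expansion $f(x)=\sum_S\hat f(S)\prod_{j\in S}x_j$. The noise operator $\mathrm N_\theta$ multiplies $\hat f(S)$ by $\theta^{|S|}$. Call $f_v:\{\pm1\}^{[n]\setminus\{v\}}\to\mathbb R$ \emph{tame} if
\[
\hat f_v(\emptyset)=0,\qquad|\hat f_v(\{j\})|\le\eps\ \text{ for all }j,\qquad\|f_v\|_2^2\le2\kappa .
\]
Write $F_v=\mathrm N_\theta f_v=F_v^{\rm even}+F_v^{\rm odd}$, split according to the parity of $|S|$. We view these as functions on $\{\pm1\}^n$ that ignore coordinate $v$.

Let $f_v$ be tame, and let $\phi$ be the sum of any subset of the terms in the Fourier expansion of $F_v$. Since $39\theta^2\le1$, Bonami's inequality (Theorem~\ref{thm:bonami}) and~\eqref{eq:params} give
\begin{equation}\label{eq:small}
\|\phi\|_4^2\le\|\phi\|_{40}^2\le78\kappa\theta^2,\qquad\text{and hence}\qquad\E|\phi|^{40}=O(n^{-6})\ \text{ and }\ \Pr[|\phi|>1/6]=O(n^{-6}).
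\end{equation}

We use the following \emph{splitting} step twice. Given independent bits with means $\clip{t\phi_1},\dots,\clip{t\phi_t}$, output one of them at random. The result has mean $\phi_1+\dots+\phi_t$, provided that $|t\phi_i|\le1$ for all $i$.

\begin{lemma}\label{lem:bits}
There are random tame functions $f_1,\dots,f_n$, determined by public coins that are independent of $(s,u)$, with the following property. Given these coins, $s$ and $u$, let $Z_v$ and $Y_v$, for $v\in[n]$, be independent bits with means
\[
\clip{2F_v^{\rm even}(u)}\qquad\text{and}\qquad su_v\clip{2F_v^{\rm odd}(u)},
\]
respectively. Then a procedure that sees only the coins and $(Z,Y)$ can simulate the decoupled transcript within distance $n^2\delta+o(1)$, for both values of $s$.
\end{lemma}
\begin{proof}
Fix $v$. Let $p(m\mid x)$ be the law of $M_v$ on the row $x\in\{\pm1\}^{[n]\setminus\{v\}}$, and let $q$ be its law on a uniform row. Then $L_m(x)=p(m\mid x)/q(m)$ is the density, with respect to $\cU$, of the posterior of a uniform row. Given $s$ and $u$, the message $m$ has probability $q(m)\ell(m)$, where $\ell(m)=(\mathrm N_\theta L_m)(su_vu)$.

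\emph{Taming the posterior.} Write $L_m(x)=\prod_j(1+\mu_jx_j)$, where $\mu_j=\E[x_j\mid x_{<j},m]$. Let $\beta=\tanh(\eps/2)\le\eps/2$, and obtain a density $L'_m$ by clipping every $\mu_j$ to $[-\beta,\beta]$. Then $|\hat L'_m(\{j\})|\le\beta$ and $\|L'_m\|_2^2\le(1+\beta^2)^n\le1+\kappa/2$.

For a uniform row and fixed $x_{<j}$, the laws $P_\pm$ of $m$ given $x_j=\pm1$ are $(\eps,\delta)$-close. Therefore,
\[
\E[(\mu_j-\beta)_+\mid x_{<j}]=\frac{1-\beta}2\sum_m\big(P_+(m)-e^\eps P_-(m)\big)_+\le\frac\delta2 ,
\]
and the same holds for $-\mu_j$. Coupling the two posteriors one coordinate at a time gives $\E_{m\sim q}\|L_m-L'_m\|_1\le n\delta$.

\emph{One bit.} The public coins of $v$ are two independent samples $m^+,m^-\sim q$. The function $f_v=L'_{m^+}-L'_{m^-}$ is tame. Draw a bit $B$ with mean $\omega=\clip{F_v(su_vu)}$, and output $m^+$ or $m^-$ according to the sign of $B$. The output lands in a set $E$ with probability
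\[
q(E)+\tfrac12\,\E\big[\omega\cdot(\one_E(m^+)-\one_E(m^-))\big].
\]
Since $\E_q[\ell]=1$, replacing $\omega$ by $\ell(m^+)-\ell(m^-)$ turns this expression into $\E_q[\ell\,\one_E]$, which is the correct probability. So the output is within distance $\frac12\E|\omega-\ell(m^+)+\ell(m^-)|$ of the true message. Now average over $u$. The point $su_vu$ is uniform on the coordinates other than $v$, and $\mathrm N_\theta$ is a contraction in $L^1$. So the average distance is at most $n\delta+\E|F_v|^{40}=n\delta+O(n^{-6})$.

\emph{Two bits.} We have $F_v(su_vu)=F_v^{\rm even}(u)+su_vF_v^{\rm odd}(u)$. By splitting and~\eqref{eq:small}, $B$ can be simulated from $(Z_v,Y_v)$, except with probability $O(n^{-6})$. Summing the errors over $v$ proves the lemma.
\end{proof}

\subsection{The Odd Bits Are Unpredictable}

The law of $Z$ does not depend on $s$. The next lemma implies that $Y$ is nearly uniform given $Z$.

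\begin{lemma}\label{lem:cavity}
For all tame $f_1,\dots,f_n$ and both values of $s$,
\[
\sum_v\E\Big[\E[Y_v\mid Z,Y_{-v}]^2\Big]=O(\theta_0^6)+o(1).
\]
\end{lemma}
\begin{proof}
Fix $v$, and let $r$ range over the bits in $(Z,Y_{-v})$. Suppose that $r$ belongs to node $j$. Before clipping, its mean is $2F_j^{\rm even}(u)$ or $2su_jF_j^{\rm odd}(u)$. Write this mean as
\[
a_r+u_vb_r+\gamma_ru_vu_j .
\]
Here $a_r$ comes from the Fourier terms of $F_j$ with $v\notin S$, and $b_r$ comes from those with $v\in S$ and $|S|\ge2$. The last term comes from $S=\{v\}$. The functions $a_r$ and $b_r$ depend only on $u_{-v}$. The constant $\gamma_r$ is zero for the bits of $Z$; for $Y_j$, we denote it by $\gamma_j$.

Tameness gives $|\gamma_j|\le2\theta\eps$, and~\eqref{eq:small} gives $\|a_r\|_4^2=O(\kappa\theta^2)$. Let $D_v=\sum_r\|b_r\|_4^2$. By Theorem~\ref{thm:bonami},
\begin{equation}\label{eq:D}
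\sum_vD_v\le4\sum_j\sum_{|S|\ge2}|S|\,(3\theta^2)^{|S|}\hat f_j(S)^2=O(n\kappa\theta^4).
\end{equation}

\emph{Separating the three parts.} Replace each bit $r$ by three bits, independent given $u$, with means $\clip{3a_r}$, $u_v\clip{3b_r}$ and $3\gamma_ru_vu_j$. Collect them in $R=(R^a,R^b,R^\gamma)$, dropping the uniform bits of the third kind that come from $Z$. By splitting and~\eqref{eq:small}, $(Z,Y_{-v})$ can be simulated from $R$, jointly with $u$ and $Y_v$, except with probability $O(n^{-5})$.

For any random variable $Q$, we have $\E[\E[Y_v\mid Q]^2]=\max_{|\varphi|\le1}\E[2Y_v\varphi(Q)-\varphi(Q)^2]$. So the term of $v$ in the lemma is at most $\E[\E[Y_v\mid R]^2]+O(n^{-5})$.

The mean of $Y_v$ given $u$ is $u_v\psi$, where $\psi=s\clip{2F_v^{\rm odd}(u)}$ depends only on $u_{-v}$. Let $\tau$ be $\psi$ rounded toward zero to a multiple of $1/n$. Then $\|\tau\|_4^2=O(\kappa\theta^2)$ by~\eqref{eq:small}, and
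\begin{equation}\label{eq:tau}
\E\big[\E[Y_v\mid R]^2\big]\le2\,\E\big[\tau^2\,\E[u_v\mid R,\tau]^2\big]+2n^{-2}.
\end{equation}

\emph{Predicting $u_v$.} Let $p_t=\Pr[\tau=t]$. In this step, everything is conditioned on $\tau=t$. The sign $u_v$ is still uniform and independent of $(u_{-v},R^a)$. By Pinsker's inequality and the chain rule,
\[
\tfrac12\E\big[\E[u_v\mid R]^2\big]\le I(u_v;R)\le\E\,\KL(P_{R^\gamma\mid u_v,R^a}\,\|\,\cU)+\E\,\KL(P_{R^b\mid u_v,R^a,R^\gamma}\,\|\,\cU).
\]
A bit with mean $\mu$ has divergence between $\mu^2/2$ and $\mu^2$ from a uniform bit. By convexity, the last term is at most $\E\,\KL(P_{R^b\mid u}\|\,\cU)\le9\sum_r\E[b_r^2]$.

For the other term, fix $u_v$ and $R^a$, and let $\pi$ be the resulting law of $u_{-v}$. The bits $R_j^\gamma$ are independent noisy copies of the $u_j$, with correlations $3\gamma_ju_v$. So, with expectations taken under $\pi$ and indices ranging over $[n]\setminus\{v\}$,
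\[
\KL(P_{R^\gamma}\|\,\cU)\le\sum_j\E\big[\E[R^\gamma_j\mid R^\gamma_{<j}]^2\big]\le36\theta^2\eps^2\sum_j\E\big[\E[u_j\mid u_{<j}]^2\big]\le72\theta^2\eps^2\,\KL(\pi\|\,\cU).
\]
Averaging over $R^a$, we have
\[
\E\,\KL(\pi\|\,\cU)=\ln(1/p_t)+I(u_{-v};R^a)\le\ln(1/p_t)+9\sum_r\E[a_r^2].
\]

\emph{Summing up.} Multiply these bounds by $t^2$ and average over $t$. We obtain
\[
\E\big[\tau^2\,\E[u_v\mid R,\tau]^2\big]=O(1)\cdot\E\Big[\tau^2\Big(\sum_rb_r^2+\theta^2\eps^2\sum_ra_r^2+\theta^2\eps^2\ln\frac1{p_\tau}\Big)\Big].
\]
Since $\tau$ takes at most $2n+1$ values, $\|\ln(1/p_\tau)\|_2=O(\ln n)$. By the Cauchy--Schwarz inequality and $n\eps^2=\kappa$, the right side is
\[
O(\kappa\theta^2)\cdot\big(D_v+\kappa^2\theta^4+\theta^2\eps^2\ln n\big).
\]
Now sum~\eqref{eq:tau} over $v$ and use~\eqref{eq:D}. The total is
\[
O\big(n\kappa^2\theta^6+n\kappa^3\theta^6+\kappa^2\theta^4\ln n+1/n\big),
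\]
which is $O(\theta_0^6)+o(1)$ by~\eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb2}]
Fix the public coins of Lemma~\ref{lem:bits}. By the chain rule and Jensen's inequality,
\[
\KL(P_{Z,Y}\,\|\,P_Z\otimes\cU)\le\sum_v\E\big[\E[Y_v\mid Z,Y_{<v}]^2\big]\le\sum_v\E\big[\E[Y_v\mid Z,Y_{-v}]^2\big].
\]
The law $P_Z\otimes\cU$ does not depend on $s$. By Lemma~\ref{lem:cavity} and Pinsker's inequality, the laws of $(Z,Y)$ for $s=1$ and $s=-1$ are within distance $O(\theta_0^3)+o(1)$. By Lemmas~\ref{lem:decouple} and~\ref{lem:bits}, the two laws of the actual transcript are within distance $O(\kappa_0+n^2\delta+\theta_0^3)+o(1)$. Choose $\kappa_0$, $\theta_0$ and $c$ so that this is below $1/4$. Then no test guesses a uniformly random $s$ with probability above $5/8$.

Suppose that $\alpha\le\frac1{16}\theta^3\binom n3$. By~\eqref{eq:params}, $\theta^3n^3\ge\theta_0^3n^{5/2}$, whereas the standard deviation of $T$ is at most $n^2$ by Claim~\ref{clm:gap}. So the sign of $\That-\frac18\binom n3$ equals $s$ with probability at least $2/3-o(1)$, a contradiction. Hence $\alpha=\Omega(\theta^3n^3)$, which is $\Omega(n^{3/2}/\eps^2)$ for the chosen $\theta_0$.
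\end{proof}

\section{Putting the Bounds Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\eps\le1$, so that $\sinh(\eps/2)=\Theta(\eps)$. The upper bound follows from Theorem~\ref{thm:ub} and Chebyshev's inequality, or from returning $0$. For $\delta\le c/n^2$, Theorem~\ref{thm:lb1} with $d=n$ gives $\Omega(\min\{n^3,n^2/\eps\})$, and Theorem~\ref{thm:lb2} gives $\Omega(\min\{n^3,n^{3/2}/\eps^2\})$. The larger of these matches the upper bound.

Now let $\eps>1$ and $\delta=0$. The claimed bound is $\Theta(n^2/\sinh(\eps/2))$. Since $\rho\le e^\eps$, the lower bound follows from Theorem~\ref{thm:lb1} with $d=n$.

For the upper bound, we use Randomized Response as in~\cite{ELRS25}. One endpoint of each pair flips its bit with probability $1/(e^\eps+1)$. The released bit is rescaled to an unbiased estimate, whose variance is $\sigma^2=1/(4\sinh^2(\eps/2))\le1$. Let $\That$ be the sum, over all triples of nodes, of the product of the three estimates. Then $\That-T$ is a multilinear polynomial in the independent centered errors, with no constant term. It has at most $n^2$ linear terms, with coefficients at most $n$, and at most $n^3$ other terms, with coefficients at most $1$. So $\Var[\That]\le n^4\sigma^2+n^3\sigma^4=O(n^4\sigma^2)$, as required.

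Finally, if $e^\eps\ge2n^2$, then no bit is flipped with probability at least $3/4$. In that event, counting the triangles of the released graph gives $T$ exactly.
\end{proof}

\appendix
\section{Additional Tools}\label{sec:tools}

\subsection{Privacy Tools}

\begin{theorem}[Laplace Mechanism and Composition~\cite{DMNS06}]\label{thm:laplace}
If a vector-valued function changes by at most $\Delta$ in $\ell_1$ norm between neighboring inputs, then adding independent $\Lap(\Delta/\eps)$ noise to each coordinate is $\eps$-DP. Running an $\eps_1$-DP algorithm and an $\eps_2$-DP algorithm with independent coins is $(\eps_1+\eps_2)$-DP.
\end{theorem}

The next two lemmas are variants of standard facts; see, e.g., \cite{DJW13,Rag16}. We prove them in the form we need, with $\rho$ as in~\eqref{eq:rho}.

\begin{lemma}\label{lem:bc}
If $P$ and $Q$ are $(\eps,\delta)$-close, then $\BC(P,Q)\ge(1-\delta)/\cosh(\eps/2)=(1+\rho)^{-1/2}$.
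\end{lemma}
\begin{proof}
For all $p,q\ge0$, we have $2\cosh(\eps/2)\sqrt{pq}\ge\min\{p,e^\eps q\}+\min\{q,e^\eps p\}$. Indeed, for $p\ge q>0$ and $t=\sqrt{p/q}$, this reads $2\cosh(\eps/2)\,t\ge\min\{t^2,e^\eps\}+1$. That inequality holds both for $1\le t\le e^{\eps/2}$ and for $t\ge e^{\eps/2}$. Now sum over all outcomes. By closeness, each of the two minima sums to at least $1-\delta$.
\end{proof}

\begin{lemma}\label{lem:sdpi}
Let $X_1,\dots,X_k$ be independent bits with means in $[-\frac12,\frac12]$.
\begin{enumerate}
\item[(a)] If $M$ is an $(\eps,\delta)$-DP function of $X$, then $I(M;X)\le2k\rho$.
\item[(b)] Suppose that each $Y_j$ is an $(\eps,\delta)$-DP function of $X_j$, with coins that are independent of each other and of $(Q,X)$. Then $I(Q;Y)\le4\rho\,I(Q;X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $k=1$ in (b), and let $P_\pm$ be the laws of $Y$ given $X=\pm1$. By Lemma~\ref{lem:bc},
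\[
\sum_y\frac{(P_+(y)-P_-(y))^2}{P_+(y)+P_-(y)}\le2\sum_y\Big(\sqrt{P_+(y)}-\sqrt{P_-(y)}\Big)^2\le4\big(1-(1+\rho)^{-1/2}\big)\le2\rho .
\]
The law of $Y$ is at least $(P_++P_-)/4$ pointwise. Bounding KL divergence by $\chi^2$ divergence therefore gives $I(Q;Y)\le2\rho\,\Var[\E[X\mid Q]]$. Taking $Q=X$ proves (a) for $k=1$. Pinsker's inequality gives $\Var[\E[X\mid Q]]\le2I(Q;X)$, which proves (b) for $k=1$.

For general $k$, independence gives $I(M;X)\le\sum_jI(M;X_j\mid X_{-j})\le2k\rho$, and
\[
I(Q;Y)=\sum_jI(Q,Y_{<j};Y_j)\le4\rho\sum_jI(Q,Y_{<j};X_j)\le4\rho\sum_jI(Q,X_{<j};X_j)=4\rho\,I(Q;X).\qedhere
\]
\end{proof}

\subsection{Moment Bounds}

\begin{theorem}[Poincar\'e Inequality~\cite{PW60}]\label{thm:poincare}
If $F$ is Lipschitz on $[-1,1]^k$ and $x$ is uniform, then $\Var[F(x)]\le\E\|\nabla F(x)\|^2$. (This is the one-dimensional inequality, applied to each coordinate.)
\end{theorem}

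\begin{theorem}[Bonami's Inequality; see~{\cite[Chapter 9]{OD14}}]\label{thm:bonami}
For every $f:\{\pm1\}^k\to\mathbb R$ and $p\ge2$, we have $\|f\|_p^2\le\sum_S(p-1)^{|S|}\hat f(S)^2$, where the norm is with respect to $\cU$.
\end{theorem}

\begin{theorem}[Variance of a Permutation Sum~\cite{Hoe51}]\label{thm:hoeffding}
Let $(\mu_{st})$ be a real $m\times m$ matrix with $m\ge2$, and let $\pi$ be a uniform permutation of $[m]$. Then $\Var\big[\sum_s\mu_{s,\pi(s)}\big]\le\frac1{m-1}\sum_{s,t}\mu_{st}^2$. In particular, the variance is at most $\frac2m\sum_{s,t}\mu_{st}^2$ for every $m\ge1$.
\end{theorem}

\end{document}
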